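# Optimal shotgun assembly from noisy reads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent of the number of noisy reads needed to assemble a uniformly random sequence, for symmetric memoryless read channels at every noise level. If a sequence of length $G$ is identifiable from noiseless reads of logarithmic length, then $G^{1+\kappa+o(1)}$ noisy reads are necessary and sufficient, with $\kappa$ explicit. Below this boundary the reads carry a vanishing fraction of the information in the sequence. Above it, a polynomial-time scan that pools the reads, without aligning any of them, recovers the sequence exactly. For DNA with symmetric substitutions, this shows that the known 19% error threshold is sharp and gives the cost of assembly beyond it. The results extend to labeled lattices.

## 1. Introduction

Suppose that a long random sequence is seen only through short fragments, called reads, which are cut at unknown positions and corrupted by noise. For noiseless reads, Lander and Waterman [11] counted the reads needed to cover the sequence, and Arratia et al. [1] studied the read length below which repeats make it ambiguous. Motahari, Bresler and Tse [14] proved that for i.i.d. sequences these are the only two obstacles to assembly. Mossel and Ross [13] and Ding and Liu [4] took the problem to labeled lattices. Shomorony, Courtade and Tse [20] and Ganguly, Mossel and Rácz [7] allowed adversarial read errors.

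For random errors, the closest work is that of Motahari, Ramchandran, Tse and Ma [15]. They showed that noisy reads can be laid out as efficiently as noiseless ones while the noise stays below a threshold, which is 19% for uniform DNA with symmetric substitutions. Above it there is a range of read lengths at which the sequence is identifiable but a read cannot be located, even by someone who knows the sequence. To our knowledge, the number of reads needed in that range has remained open.

In this paper we find the exponent of that number. We start from the approach of Chan and Walther [2] to aligned sparse signals, which builds on sparse mixture detection [5, 9]. When a signal is too weak to be located in any one sample, they pool the samples at each candidate location, treat the result as a sparse mixture, and scan only afterwards, with statistics that reach the critical boundary. Here the candidate locations are words and the samples are reads, about one in $G$ of which comes from a given word of the sequence. The new difficulty is that the other reads are not pure noise, since they come from the remaining unknown words. At high noise this interference changes the boundary, and the score must be filtered to remove it.

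Two further lines of work are related. Population recovery algorithms [3, 12, 21] learn an arbitrary collection of binary words from noisy copies. They imply that polynomially many reads suffice under binary symmetric noise, but do not identify the exponent. In Gaussian models, Romanov, Bendory and Ordentlich [18, 19] showed that learning from unaligned or unlabeled samples becomes harder at the point where single samples can no longer be aligned or decoded.

Section 2 describes the boundary and the scan that attains it. Section 3 deduces the result on assembly and works out substitutions, erasures and a numerical example. Section 4 treats other read shapes and lattices. The proofs are in Sections 5–7.

## 2. Main results

Let the alphabet $\mathcal A$ be an abelian group of order $q\ge2$. Let $X=(X_1,\dots,X_{G+\ell-1})$ have i.i.d. uniform letters, with windows $U_j=(X_j,\dots,X_{j+\ell-1})$, $1\le j\le G$. The *spectrum* of $X$ is
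$$m(v)=\#\{j:U_j=v\},\qquad v\in\mathcal A^\ell .$$
Given $X$, we observe $n$ independent reads $\mathbf Y=(Y_1,\dots,Y_n)$, each of the form
$$Y=(U_j+\xi,\ \tau). \tag{2.1}$$
The position $j$ is uniform and unobserved. The pairs $(\xi_i,\tau_i)$, $1\le i\le\ell$, are i.i.d. with a fixed known law, independently of $X$ and $j$. Here $\xi_i\in\mathcal A$ is the error, and $\tau_i$ is an observed quality label taking finitely many values. This covers symmetric substitutions, unequal transition and transversion rates, erasures and quality scores.

For a character $\chi$ of $\mathcal A$, let $\nu_\tau(\chi)=E[\chi(\xi_1)\mid\tau_1=\tau]$ and $\rho_\chi^2=E|\nu_{\tau_1}(\chi)|^2$. We assume that
$$\rho_\chi>0\quad\text{for all }\chi, \tag{2.2}$$
which says that the channel matrix has rank $q$. Limits are taken as $G\to\infty$ with
$$\ell^{-1}\log G\to R\in(0,\log q). \tag{2.3}$$

Let $Q$ be the law of an output letter when the input is uniform, and also its product over coordinates. Put
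$$g(x,\tau)=qP(\xi_1=x\mid\tau_1=\tau),\qquad w(y)=\prod_{i=1}^\ell g(y_i).$$
Write $y-u$ for the read $y$ with $u$ subtracted from its letters. A read of the word $u$ has density $w(y-u)$ with respect to $Q$. We denote its law and expectation by $P_u$ and $E_u$.

### 2.1. Recoverability of the spectrum

Let $\Lambda(s)=\log E_Q\,g^{1+s}$ and
$$F(s)=\begin{cases}\Lambda(s),&0\le s\le1,\\[2pt] s\log\sum_\chi\rho_\chi^{2/s},&s\ge1.\end{cases} \tag{2.4}$$
The two branches agree at $s=1$ by Parseval's identity. We shall show that the critical number of reads is $G^{1+\kappa}$, where
$$\kappa=R^{-1}\sup_{s\ge0}\,[sR-F(s)]. \tag{2.5}$$

Let $\pi_t$ be the probability distribution on characters with $\pi_t(\chi)\propto\rho_\chi^{2t}$, and let $H$ denote entropy. Set $R_1=\Lambda'(0)$, $R_2=\Lambda'(1)$ and $R_3=H(\pi_1)$. We check in the Appendix that $R_1\le R_2\le R_3$ and
$$R\kappa=\begin{cases}0,&R\le R_1,\\ sR-\Lambda(s),\ \text{ where }\Lambda'(s)=R,&R_1<R\le R_2,\\ R-\Lambda(1),&R_2<R<R_3,\\ sR-F(s),\ \text{ where }H(\pi_{1/s})=R,&R_3\le R<\log q.\end{cases} \tag{2.6}$$

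The constant $R_1$ is the mutual information between an input letter and its output. Any rule for locating a read, even one that knows $X$, succeeds with probability at most $P_0(w>aG)+a$ for every $a>0$. Hence single reads cannot be located when $R>R_1$.

In the second case of (2.6), the information is carried by rare, unusually clean reads. In the third, it is carried by many reads, each of which moves the odds slightly. These two cases correspond to the second and first cases of the boundary in [2], with $N=nG$ scores, a non-null fraction $N^{-\beta}=1/G$, and $\zeta=\beta$. Together they also form the exponent known from channel resolvability [8, 17].

The fourth case has no counterpart in [2]. There the Fourier coefficients of the spectrum that best survive the noise are too few to determine it, so more heavily damped ones must be estimated. The formula resembles Gallager's expurgated exponent [6].

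**Theorem 1.** *Assume (2.1)–(2.3), and let $n\le G^{1+\kappa-\varepsilon}$ for some $\varepsilon>0$. Then there is a $\delta>0$ such that $I(X;\mathbf Y)\le G^{1-\delta}$ for large $G$. Moreover, any list of at most $G$ words computed from the reads contains $U_j$ for only $o(G)$ positions $j$ in expectation. In particular, every estimator of $X$ or of its spectrum is correct with probability tending to $0$.*

Approximate reconstruction is excluded as well. By Fano's inequality, guessing a fixed fraction greater than $1/q$ of the letters requires mutual information of order $G$.

### 2.2. Optimal recovery with a pooled scan

Define $g_\chi(x,\tau)=\chi(x)\overline{\nu_\tau(\chi)}/\rho_\chi^2$. For a character $\chi=(\chi_1,\dots,\chi_\ell)$ of $\mathcal A^\ell$, let $g_\chi$, $\rho_\chi$ and $\pi_t(\chi)$ be the products over coordinates. Fourier inversion and orthogonality give
$$w=\sum_\chi\rho_\chi^2g_\chi,\qquad E_u\,g_\chi=\chi(u),\qquad E_Q\,g_\chi\overline{g_{\chi'}}=\rho_\chi^{-2}\mathbf 1_{\{\chi=\chi'\}}. \tag{2.7}$$
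Also $|\rho_\chi^2g_\chi|\le1$ and $g_\chi(y-u)=g_\chi(y)\overline{\chi(u)}$.

The scan uses one of three scores $\psi$, with a small tuning constant $\eta>0$.

*Case 1: $R\le R_2$.* Let $s=\eta$ if $R\le R_1$, and otherwise let $s\in(0,1]$ solve $\Lambda'(s)=R$. With $a=\Lambda'(s)\ge R$, put
$$\psi=\alpha^{-1}\mathbf 1_{\{w\ge e^{a\ell}\}},\qquad \alpha=P_0(w\ge e^{a\ell}). \tag{2.8}$$
Pooling this score gives the exceedance count behind the higher-criticism and Berk–Jones tests, taken at the critical level as in [2].

*Case 2: $R_2<R<R_3$.* Let $Z=E_Qw^2=e^{\ell\Lambda(1)}$ and $\mathcal L=\{\chi:\pi_1(\chi)>e^{-(R+\eta)\ell}\}$, where $\eta<R_3-R$. Put
$$\psi=Z^{-1}w\,\mathbf 1_{\{w\le e^{R\ell}\}}-\sum_{\chi\in\mathcal L}\pi_1(\chi)g_\chi. \tag{2.9}$$
This is a truncated likelihood ratio, from which the terms that carry the interference have been removed.

*Case 3: $R\ge R_3$.* Choose $t\in(0,1)$ so that the single-letter entropy $H(\pi_t)$ equals $R+2\eta$. Put
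$$\psi=\sum_{\chi\in\mathcal T}\pi_t(\chi)g_\chi,\qquad \mathcal T=\{\chi:e^{-(R+3\eta)\ell}\le\pi_t(\chi)\le e^{-(R+\eta)\ell}\}. \tag{2.10}$$

All three scores are real, because $\mathcal L$ and $\mathcal T$ are closed under conjugation.

The scores do not by themselves separate nearly equal words. For this we invert the channel on a few coordinates, adapting the partial identification idea of Wigderson and Yehudayoff [21]. Let $H_q(x)=-x\log x-(1-x)\log(1-x)+x\log(q-1)$. Fix $\gamma\in(0,1/4)$ and $M$ with
$$H_q(2\gamma)+2\gamma\le\log q-R,\qquad M=\lceil\gamma^{-1}\log q\rceil. \tag{2.11}$$
The single-letter function $g_*=q^{-1}\sum_\chi g_\chi$ satisfies $E_x\,g_*=\mathbf 1_{\{x=0\}}$. For a set $J$ of $2M$ coordinates, define
$$\psi_J(y)=\psi(y_{J^c})\prod_{i\in J}g_*(y_i),$$
where $\psi$ is the score for words of length $\ell-2M$. The scan has two steps.

1. For every word $v$ and every $J$, compute $G[\psi_J(Y_i-v)-E_Q\psi_J]$ for each read. Average these values within $\ell^2$ disjoint groups of $\lfloor n/\ell^2\rfloor$ reads, and let $S_J(v)$ be the median of the averages [16].
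2. Let $\hat m(v)$ be the integer nearest to
$$\min_{|J'|=M}\ \max_{J\supset J',\,|J|=2M}S_J(v). \tag{2.12}$$

Since $q^\ell$ is polynomial in $G$, the number of arithmetic operations is polynomial in $G$ and $n$.

**Theorem 2.** *Assume (2.1)–(2.3), and let $n\ge G^{1+\kappa+\varepsilon}$ for some $\varepsilon>0$. If $\eta$ is small enough, then $P(\hat m(v)=m(v)\text{ for all }v)\to1$.*

## 3. Optimal assembly of sequences

### 3.1. Assembling a single sequence

When $R>\frac12\log q$, repeats prevent assembly even from the exact spectrum [1, 4, 14]. On the other side of this threshold, Theorems 1 and 2 determine the cost of noise. Let $n^*$ be the least number of reads from which $X$ can be recovered exactly with probability at least $1/2$.

**Corollary 1.** *Assume (2.1)–(2.3) with $R<\frac12\log q$. Then*
$$\frac{\log n^*}{\log G}\to1+\kappa.$$
*With $G^{1+\kappa+\varepsilon}$ reads, $X$ is recovered in polynomial time with probability tending to $1$.*

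Thus $G^{1+o(1)}$ reads suffice at every admissible read length if and only if $R_1\ge\frac12\log q$.

### 3.2. Substitutions and erasures

Suppose each letter is replaced, with probability $p<1-1/q$, by a uniformly chosen different letter. All nontrivial $\rho_\chi$ then equal $\rho=1-pq/(q-1)$. Let
$$\lambda(x)=(1-x)\log[q(1-p)]+x\log\frac{qp}{q-1}.$$
The transitions occur at
$$R_1=\lambda(p),\qquad R_2=\lambda\Big(\frac{p^2}{p^2+(q-1)(1-p)^2}\Big),\qquad R_3=H_q\Big(\frac{(q-1)\rho^2}{1+(q-1)\rho^2}\Big).$$
In the last three cases of (2.6), $R\kappa$ equals, in order,
$$K(x,p),\qquad R-\log[1+(q-1)\rho^2],\qquad 2\omega\log(1/\rho).$$
Here $K$ is the binary Kullback–Leibler divergence, $x$ solves $\lambda(x)=R$, and $\omega<1-1/q$ solves $H_q(\omega)=R$.

If letters are instead erased with probability $p$, then $R_1=(1-p)\log q$. The three expressions become
$$K(1-R/\log q,\ p),\qquad R-\log[p+(1-p)q],\qquad \omega\log\frac1{1-p}.$$

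### 3.3. An example

Take DNA with symmetric substitutions, so that $q=4$. Let $R$ approach $\log2$, which corresponds to the shortest reads that permit assembly. The three transitions occur at error rates of 18.9%, 39.5% and 54.1%.

| Error rate $p$ | 0.15 | 0.25 | 0.30 | 0.50 | 0.60 | 0.70 |
|---|---|---|---|---|---|---|
| $\kappa$ | 0 | 0.018 | 0.062 | 0.585 | 0.879 | 1.479 |

The first transition is the threshold of [15], which therefore cannot be improved. The cost of crossing it is initially mild: at 30% error, $G^{1.062+o(1)}$ reads suffice. At 70% error, the third line of (2.6) would give $\kappa=0.981$, and interference raises this to $1.479$.

## 4. Extensions

Let $X$ be an i.i.d. uniform labeling of $\mathbb Z^d$. Let $\mathcal S,\mathcal P\subset\mathbb Z^d$ be any sets of sizes $\ell$ and $G$, and define the windows by $U_j=(X_{j+i})_{i\in\mathcal S}$ for $j\in\mathcal P$. This includes gapped reads, paired reads with a fixed separation, and patches of an image.

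**Theorem 3.** *Theorems 1 and 2 hold for these windows, with the same $\kappa$.*

In the lattice model of Mossel and Ross [13], the windows are all cubes of side $r$ inside a cube of side $L$, so that $\ell=r^d$ and $G=(L-r+1)^d$. For fixed $d\ge2$ and $c>0$, Ding and Liu [4] proved the following, each with probability tending to 1:

- If $r^d\log q\ge(1+c)d\log L$, the spectrum determines the labeling, which can be found in polynomial time.
- If $r^d\log q\le(1-c)d\log L$, the spectrum does not determine the labeling.

**Corollary 2.** *In the lattice model with $d\ge2$, the conclusions of Corollary 1 hold for every $R<\log q$.*

Our results leave the factor $G^{o(1)}$ undetermined. When $\kappa=0$, the layout result of [15] is more precise in this respect. We also do not treat nonuniform sources, asymmetric or unknown channels, or insertions and deletions.

## 5. Proof of Theorem 1

Throughout, $U$ is a uniform word, $|u|$ is the number of nonzero letters of $u$, and inequalities are asserted for large $G$. Each $U_j$ is uniform, and disjoint windows are independent. Beyond this, the proofs use only two properties of the windows:

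- **(W1)** $U_k-U_j$ is uniform whenever $j\ne k$.
- **(W2)** Each window overlaps fewer than $\ell^2$ others.

For (W1), take $j<k$. The $i$th coordinate of $U_k-U_j$ involves $X_{k+i-1}$ exactly once, and no earlier coordinate involves it. Property (W2) is clear. By (W2) and greedy coloring, the positions split into $\ell^2$ classes, each consisting of disjoint windows. We use this splitting as in Janson [10].

**Lemma 1.** *If $h$ is real, $|h|\le B$ and $G\operatorname{Var}h(U)\le V$, then*
$$P\Big(\Big|\sum_jh(U_j)-GEh(U)\Big|>2\ell^4(\sqrt V+B)\Big)\le2\ell^2e^{-\ell^2}.$$

*Proof.* By Bernstein's inequality, the centered sum over one class exceeds $2\ell^2(\sqrt V+B)$ in absolute value with probability at most $2e^{-\ell^2}$. Add over the classes. ∎

The bound is small enough to be applied to $e^{O(\ell)}$ functions simultaneously.

### 5.1. The information bound

Given $X$, the reads are i.i.d. with $Q$-density $f(y)=G^{-1}\sum_jw(y-U_j)$. Let $T$ be a function of $X$, and let $\tilde f_T$ be any density determined by $T$. As in Yang and Barron [22], the chain rule gives
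$$I(X;\mathbf Y)\le H(T)+I(X;\mathbf Y\mid T)\le H(T)+nE\,\mathrm{KL}(f\,\|\,\tilde f_T). \tag{5.1}$$

Choose $s>0$ with $sR-F(s)>R(\kappa-\varepsilon/2)$. If $\kappa=0$, we take $s\le1$. If $\kappa>0$, we may assume from the outset that $\varepsilon<\kappa$.

*Case 1: $s\le1$.* We take $T$ constant and $\tilde f_T=1$, and follow the standard resolvability argument [8]. For a read from position $j$,
$$f(Y)=G^{-1}w(\xi,\tau)+G^{-1}\sum_{k\ne j}w(\xi+U_j-U_k,\tau).$$
By (W1), each summand in the second term has conditional mean 1 given $(j,\xi,\tau)$. Jensen's inequality and $\log(1+x)\le x^s/s$ give
$$E\,\mathrm{KL}(f\,\|\,1)=E\log f(Y)\le E_0\log(1+w/G)\le s^{-1}G^{-s}e^{\ell\Lambda(s)}.$$
The right-hand side is at most $G^{-\kappa+\varepsilon/2+o(1)}$. Hence $I(X;\mathbf Y)\le G^{1-\varepsilon/2+o(1)}$.

*Case 2: $s>1$.* Fix $0<\delta<\varepsilon/(4s)$, and put
$$\theta=e^{\ell F(s)}G^{-s(1-\delta)},\qquad \mathcal K=\{\chi:\rho_\chi^2>\theta\},$$
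where $\chi$ ranges over the characters of $\mathcal A^\ell$. By the choice of $s$ and $\delta$, we have $\theta\le G^{-\kappa+\varepsilon}<1$. Thus $n\theta\le G$, and $\mathcal K$ contains the trivial character. Since $\sum_\chi\rho_\chi^{2/s}=\theta^{1/s}G^{1-\delta}$,
$$|\mathcal K|\le G^{1-\delta},\qquad \sum_{\chi\notin\mathcal K}\rho_\chi^2\le\theta^{1-1/s}\sum_\chi\rho_\chi^{2/s}=\theta G^{1-\delta}. \tag{5.2}$$

By (2.7), $f=\sum_\chi\rho_\chi^2c_\chi g_\chi$, where $c_\chi=G^{-1}\sum_j\overline{\chi(U_j)}$. By (W1), $E|c_\chi|^2=1/G$ for every nontrivial $\chi$.

Let $T=(c_\chi)_{\chi\in\mathcal K}$. Each $c_\chi$ is an average of $G$ roots of unity of order dividing $q$, so it takes at most $(G+1)^q$ values. Therefore
$$H(T)\le qG^{1-\delta}\log(G+1). \tag{5.3}$$

The function $f_{\mathcal K}=\sum_{\chi\in\mathcal K}\rho_\chi^2c_\chi g_\chi$ is real, is determined by $T$, and has $E_Qf_{\mathcal K}=1$. For fixed $y$, it is the average over $j$ of $h_y(U_j)$, where
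$$h_y(u)=\sum_{\chi\in\mathcal K}\rho_\chi^2g_\chi(y)\overline{\chi(u)}.$$
Here $Eh_y(U)=1$, $|h_y|\le|\mathcal K|$ and $\operatorname{Var}h_y(U)\le|\mathcal K|$. By Lemma 1 and a union bound over $y$,
$$\max_y|f_{\mathcal K}(y)-1|\le4\ell^4G^{-\delta/2}\le1/2$$
outside an event of probability at most $e^{-\ell^2/2}$.

If $\min f_{\mathcal K}\ge1/2$, take $\tilde f_T=f_{\mathcal K}$. Bounding the divergence by the $\chi^2$-divergence gives
$$\mathrm{KL}(f\,\|\,f_{\mathcal K})\le2E_Q(f-f_{\mathcal K})^2=2\sum_{\chi\notin\mathcal K}\rho_\chi^2|c_\chi|^2.$$
Otherwise take $\tilde f_T=1$. The divergence is then at most $\ell\log q$, because $f\le q^\ell$. Combining (5.1)–(5.3),
$$I(X;\mathbf Y)\le qG^{1-\delta}\log(G+1)+2n\theta G^{-\delta}+ne^{-\ell^2/2}\ell\log q\le G^{1-\delta/2}.$$

### 5.2. Lists of words

Let $c=(\log q-R)/2$. For a fixed list $\mathcal W$ of at most $G$ words, $P(U\in\mathcal W)\le e^{-c\ell}$. Let $N(\mathcal W)=\#\{j:U_j\in\mathcal W\}$. Hölder's inequality over the $\ell^2$ classes gives
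$$Ee^{cN(\mathcal W)/\ell}\le\big[1+e^{c\ell}P(U\in\mathcal W)\big]^{G/\ell^2}\le2^{G/\ell^2}.$$
Now let $\widehat{\mathcal W}$ be computed from the reads. Apply the Donsker–Varadhan inequality to the joint law of $(X,\widehat{\mathcal W})$ and the product of its marginals. This yields
$$(c/\ell)\,EN(\widehat{\mathcal W})\le I(X;\mathbf Y)+G\ell^{-2}\log2.$$
By Section 5.1, $EN(\widehat{\mathcal W})=o(G)$. A correct estimate of $X$ or of its spectrum provides a list with $N=G$, so Markov's inequality completes the proof. ∎

## 6. Proof of Theorem 2

We first bound the mean and variance of the scores, and then analyze the scan. By (2.11) and the usual bound on the volume of a Hamming ball,
$$P(|U|\le2\gamma\ell)\le e^{-(R+2\gamma)\ell}. \tag{6.1}$$

### 6.1. Properties of the scores

**Lemma 2.** *Let $\varepsilon'>0$ and $\phi(u)=E_u\psi$. If $\eta$ is small enough, then there is a $\delta>0$ such that, for large $\ell$,*
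$$\phi(0)=1+o(1),\qquad \max_{|u|\ge\gamma\ell}|\phi(u)|\le e^{-\delta\ell}, \tag{6.2}$$
$$E\phi(U)^2\le e^{-(R+\delta)\ell}, \tag{6.3}$$
$$e^{R\ell}E_Q\psi^2+\max_uE_u\psi^2\le e^{(R\kappa+\varepsilon')\ell}. \tag{6.4}$$

*Proof.* We use three preliminary facts. First, for $s>0$,
$$E_uw^s=e^{\ell\Lambda(s)}\prod_ib(u_i),\qquad b(x)=e^{-\Lambda(s)}E_Q[g(\cdot-x)g^s]. \tag{6.5}$$
Hölder's inequality gives $0\le b(x)\le1$, with equality only if $g(\cdot-x)=g$. For $x\ne0$, equality would force $\rho_\chi=0$ whenever $\chi(x)\ne1$, contrary to (2.2). So $b(x)<1$ for $x\ne0$.

Second, the sum $\sum_\chi\pi_t(\chi)\chi(u)$ factorizes over coordinates. Since $\pi_t$ has full support, there is a constant $b_t<1$ with
$$\Big|\sum_\chi\pi_t(\chi)\chi(u)\Big|\le b_t^{|u|}. \tag{6.6}$$

Third, $|g_\chi|$ depends only on the quality labels, which have the same law under $P_u$ and $Q$. By Cauchy–Schwarz and (2.7), for any set $\mathcal B$ of characters,
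$$E_u\Big|\sum_{\chi\in\mathcal B}a_\chi g_\chi\Big|^2\le|\mathcal B|\sum_{\chi\in\mathcal B}|a_\chi|^2\rho_\chi^{-2}=|\mathcal B|\,E_Q\Big|\sum_{\chi\in\mathcal B}a_\chi g_\chi\Big|^2. \tag{6.7}$$

Below, $c$ denotes positive constants that may depend on $\eta$ and may change between uses.

*Case 1: $R\le R_2$.* Under $P_0$, $\log w$ is a sum of $\ell$ i.i.d. variables with cumulant generating function $\Lambda$. Cramér's theorem gives
$$\alpha=\exp\{-\ell[sa-\Lambda(s)]+o(\ell)\}.$$
By Markov's inequality and (6.5),
$$0\le\phi(u)\le e^{o(\ell)}\prod_ib(u_i).$$
Since $\phi(0)=1$, this proves (6.2).

Next, $E\phi(U)=E_Q\psi\le e^{-a\ell}E_0\psi\le e^{-R\ell}$. Splitting according to whether $|U|\ge\gamma\ell$ and using (6.1),
$$E\phi(U)^2\le e^{-c\ell}e^{-R\ell}+e^{o(\ell)}e^{-(R+2\gamma)\ell},$$
which is (6.3).

Finally $\psi^2=\psi/\alpha$, so the left side of (6.4) is at most $e^{o(\ell)}/\alpha$. If $R>R_1$, then $a=R$ and $sa-\Lambda(s)\le R\kappa$. If $R\le R_1$, then $sa-\Lambda(s)\to0$ as $\eta\to0$. In both situations (6.4) follows.

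*Case 2: $R_2<R<R_3$.* By (2.7), $w/Z=\sum_\chi\pi_1(\chi)g_\chi$. Hence $\phi=\phi_1-\phi_2$, where
$$\phi_1(u)=\sum_{\chi\notin\mathcal L}\pi_1(\chi)\chi(u),\qquad \phi_2(u)=Z^{-1}E_u\big[w\mathbf 1_{\{w>e^{R\ell}\}}\big].$$

Under $\pi_1$, $-\log\pi_1(\chi)$ is a sum of $\ell$ bounded i.i.d. terms with mean $R_3>R+\eta$. Hoeffding's inequality gives $\pi_1(\mathcal L)\le e^{-c\ell}$. By (6.6), $\phi_1$ satisfies (6.2). By Parseval's identity,
$$E\phi_1(U)^2=\sum_{\chi\notin\mathcal L}\pi_1(\chi)^2\le e^{-(R+\eta)\ell}.$$

Since $R>\Lambda'(1)$, for a small fixed $x>0$ we obtain from (6.5) that
$$0\le\phi_2(u)\le\exp\{-\ell[xR-\Lambda(1+x)+\Lambda(1)]\}\le e^{-c\ell}.$$
Moreover $E\phi_2(U)\le Z^{-1}e^{-R\ell}E_Qw^2=e^{-R\ell}$, so $E\phi_2(U)^2\le e^{-(R+c)\ell}$. This proves (6.2) and (6.3).

Each of the two terms in (2.9) has second moment at most $1/Z$ under $Q$. Under $P_u$, the first has second moment at most $Z^{-2}e^{R\ell}E_uw\le e^{R\ell}/Z$. By (6.7) and $|\mathcal L|\le e^{(R+\eta)\ell}$, the second has second moment at most $e^{(R+\eta)\ell}/Z$. As $R-\Lambda(1)\le R\kappa$, (6.4) holds for $\eta<\varepsilon'$.

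*Case 3: $R\ge R_3$.* The entropy $H(\pi_t)$ is continuous in $t$, and equals $\log q$ at $t=0$ and $R_3$ at $t=1$. Thus the required $t$ exists for small $\eta$, and $s=1/t$ stays bounded as $\eta\to0$.

Here $\phi(u)=\sum_{\chi\in\mathcal T}\pi_t(\chi)\chi(u)$. Hoeffding's inequality gives $\pi_t(\mathcal T)\ge1-e^{-c\ell}$, so (6.2) follows from (6.6). Parseval's identity gives $E\phi(U)^2\le e^{-(R+\eta)\ell}$, which is (6.3).

For $\chi\in\mathcal T$,
$$\rho_\chi^{-2}=\pi_t(\chi)^{-s}e^{-\ell F(s)}\le e^{(R\kappa+3s\eta)\ell}.$$
Therefore
$$e^{R\ell}E_Q\psi^2=e^{R\ell}\sum_{\chi\in\mathcal T}\pi_t(\chi)^2\rho_\chi^{-2}\le e^{(R\kappa+3s\eta)\ell}.$$
Since $|\mathcal T|\le e^{(R+3\eta)\ell}$, (6.7) gives (6.4) for small $\eta$. ∎

### 6.2. Analysis of the scan

**Lemma 3.** *With probability tending to $1$, every word $v$ satisfies $\#\{j:|U_j-v|\le\gamma\ell\}\le M$.*

*Proof.* By (W1), (W2) and (6.1), the probability that some two overlapping windows are within distance $2\gamma\ell$ is at most $G\ell^2e^{-(R+2\gamma)\ell}\to0$. Outside this event, windows lying in a common ball of radius $\gamma\ell$ are pairwise disjoint. The probability that some such ball contains $M+1$ pairwise disjoint windows is at most
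$$q^\ell\big(Ge^{-(R+2\gamma)\ell}\big)^{M+1}\le q^\ell e^{-\gamma(M+1)\ell}\to0. \qquad ∎$$

*Proof of Theorem 2.* Apply Lemma 2 at length $\ell-2M$, with $\varepsilon'=R\varepsilon/3$. The mean of $\psi_J$ under $P_u$ is
$$\phi_J(u)=\mathbf 1_{\{u_J=0\}}\,\phi(u_{J^c}).$$
Given $X$, the variables pooled in $S_J(v)$ are i.i.d. with mean
$$\mu_J(v)=\sum_j\phi_J(U_j-v)-GE\phi_J(U).$$
There are $e^{O(\ell)}$ pairs $(v,J)$. Each statement below holds for all of them simultaneously, with probability tending to 1.

We first control the sampling error. Let $h(u)=E_u\psi_J^2$. Since $g_*$ is bounded, (6.4) gives
$$0\le h\le B,\qquad GEh(U)\le B,\qquad\text{with } B=G^{\kappa+\varepsilon/3+o(1)}.$$
In particular $G\operatorname{Var}h(U)\le B^2$, so Lemma 1 gives $\sum_jh(U_j-v)\le5\ell^4B$. The conditional variance of one pooled variable is therefore at most
$$G\sum_jh(U_j-v)\le G^{1+\kappa+\varepsilon/2}.$$
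By Chebyshev's inequality, each group average is within $1/8$ of $\mu_J(v)$ with conditional probability at least $3/4$. By Hoeffding's inequality, the median fails to be within $1/8$ with conditional probability at most $e^{-\ell^2/8}$. Thus
$$|S_J(v)-\mu_J(v)|\le1/8. \tag{6.8}$$

We next control the interference from distant words. Let $h_1(u)=\phi_J(u)\mathbf 1_{\{|u|>\gamma\ell\}}$. By (6.2) and (6.3), both $\max|h_1|$ and $GE\phi_J(U)^2$ are at most $e^{-\delta\ell/2}$. Lemma 1 gives
$$\sum_jh_1(U_j-v)-GEh_1(U)=o(1).$$
By Cauchy–Schwarz and (6.1),
$$G|E\phi_J(U)-Eh_1(U)|\le\big[GE\phi_J(U)^2\big]^{1/2}\big[GP(|U|\le\gamma\ell)\big]^{1/2}\to0.$$
Consequently, uniformly in $v$ and $J$,
$$\mu_J(v)=\sum_{j:\,|U_j-v|\le\gamma\ell}\phi_J(U_j-v)+o(1). \tag{6.9}$$

Finally, fix $v$. By Lemma 3, the sum in (6.9) has at most $M$ terms. Choose a set $J_v$ of $M$ coordinates that contains, for each such term with $U_j\ne v$, a coordinate where $U_j$ and $v$ differ. If $J\supset J_v$, these terms vanish, and $\mu_J(v)=m(v)\phi(0)+o(1)$. Since $m(v)\le M$, (6.2) and (6.8) give
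$$|S_J(v)-m(v)|\le1/4\qquad\text{for all }J\supset J_v.$$

Taking $J'=J_v$ shows that (2.12) is at most $m(v)+1/4$. For any $J'$, some $J$ of size $2M$ contains $J'\cup J_v$, so (2.12) is at least $m(v)-1/4$. Hence $\hat m(v)=m(v)$. ∎

## 7. Proofs of Theorem 3 and Corollaries 1 and 2

*Proof of Theorem 3.* It suffices to check (W1) and (W2). Order $\mathbb Z^d$ lexicographically, let $j<k$, and list the elements $i$ of $\mathcal S$ in increasing order. The coordinate $X_{k+i}-X_{j+i}$ involves the site $k+i$, which is larger than every other site used so far. This gives (W1). Two windows overlap only if $k-j\in\mathcal S-\mathcal S$, and this set has at most $\ell(\ell-1)$ nonzero elements. This gives (W2). ∎

*Proof of Corollary 1.* The lower bound is Theorem 1. For the upper bound, Theorem 2 recovers the spectrum. By (W1) at length $\ell-1$, the $G+1$ substrings of $X$ of that length are all distinct, except with probability at most $(G+1)^2q^{1-\ell}\to0$.

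When they are distinct, $U_1$ is the only window whose first $\ell-1$ letters are not the last $\ell-1$ letters of a window. Also, $U_{j+1}$ is the only window that begins with the last $\ell-1$ letters of $U_j$. Chaining the windows recovers $X$. ∎

*Proof of Corollary 2.* The lower bound and the recovery of the spectrum follow from Theorem 3. Since $\log G\sim d\log L$, the condition $R<\log q$ places us in the first case of the theorem of Ding and Liu stated in Section 4. Their algorithm then recovers the labeling from the spectrum. ∎

## Appendix: Ordering of the transitions

The function $\Lambda$ is convex, with $\Lambda(0)=0$. The second branch of $F$ is the perspective of the convex function $t\mapsto\log\sum_\chi\rho_\chi^{2t}$, so it is convex too. Its derivative is $H(\pi_{1/s})$, which tends to $\log q$ as $s\to\infty$. In particular, $\kappa$ is finite under (2.3).

For $s\ge1$, apply the Hausdorff–Young inequality for each value of $\tau$, then Minkowski's inequality, and then $|\nu_\tau(\chi)|\le1$. This gives
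$$E_Q\,g^{1+s}\le E\Big(\sum_\chi|\nu_\tau(\chi)|^{1+1/s}\Big)^s\le\Big(\sum_\chi\big[E|\nu_\tau(\chi)|^{1+s}\big]^{1/s}\Big)^s\le\Big(\sum_\chi\rho_\chi^{2/s}\Big)^s.$$
Thus $\Lambda(s)\le F(s)$ for $s\ge1$, with equality at $s=1$. Comparing right derivatives at 1 gives $R_2\le R_3$. Hence $F$ is convex on $[0,\infty)$, and locating the maximizer in (2.5) gives (2.6).
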